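\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{Assumption}{Assumption}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\mx}[1]{\|#1\|_{\max}}
\newcommand{\Om}{O_{\max}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{\textbf{Identification and Estimation of an Unobserved Network with Factor Structured Errors}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies a panel of $n$ units and $T$ periods with endogenous and contextual spillovers, in which the weights matrix is entirely unknown and unobserved factors are correlated with the covariates. A nonnegative network is globally identified from the reduced form, together with the spillover coefficients, provided that it contains an intransitive triad. The location of the triad need not be known. Factors with dispersed loadings, however weak, leave an indeterminacy of order at most $1/n$, and none if each unit is linked to only a small fraction of the others. An estimator computed by linear programming recovers all $n(n-1)$ spillovers uniformly at the rate $\sqrt{\log n/T}+1/n$, without a sparsity assumption, and this rate is minimax optimal. An unweighted network of bounded degree is recovered exactly from a number of periods of order $\log n$, after which inference may proceed as if it had been observed. An example shows that a condition previously proposed for global identification is not sufficient.
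\end{abstract}

\section{Introduction}

Estimates of network spillovers are usually conditional on a weights matrix chosen by the researcher. \citet{manski} saw prior knowledge of reference groups as a prerequisite for studying social effects. He also pointed out that endogenous effects, contextual effects and common shocks are hard to tell apart even when the groups are known. The two difficulties reinforce one another. Two outcomes may move together because the units are linked, because they are joined by a chain of other units, or because they are exposed to the same unobserved shock.

\citet{hm} address both difficulties by selecting among many candidate weights matrices while controlling for a factor structure in the error. Their theory requires the number of coefficients to be small relative to $\min\{n,T\}$. An entirely unknown network has $n(n-1)$ coefficients, and so violates this requirement whatever the length of the panel. They leave that case open, and single out identification in the presence of factors as an obstacle. The present paper treats that case, and makes three contributions.

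The first concerns identification. Suppose that the weights are nonnegative and that some neighbour of a neighbour is not a neighbour. Then the reduced form determines the network and the endogenous and contextual effects, globally, and with a Lipschitz constant that does not depend on $n$ (Theorem \ref{T1}). Thus the intransitive triads which \citet{bdf} use when the network is observed also suffice when it is not. Unobserved factors can conceal spillovers of order $1/n$ but no more, and conceal nothing if degrees are below a small multiple of $n$ (Theorem \ref{T2}).

The second concerns estimation. A polynomial time procedure estimates every spillover with error of order $\sqrt{\log n/T}+1/n$ (Theorem \ref{T3}). Hence $n$ may be almost exponentially larger than $T$. The procedure estimates neither the factors nor their number, and it needs no lower bound on their strength. Unweighted networks are recovered without error (Corollary \ref{C1}).

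The third concerns optimality. Neither term in the rate can be improved, either for the network or for the scalar spillover coefficients. For bounded degrees, the number of periods used for exact recovery is also of the right order (Theorem \ref{T4}).

The closest work on identification is \citet{dprs}, who consider the same spillovers with $n$ fixed and additive effects. Their key condition is that the squared weights matrix has a nonconstant diagonal. Section \ref{ill} gives two different structures with the same reduced form, each satisfying their conditions and each with nonnegative weights and a positive endogenous effect. Those conditions therefore do not by themselves give global identification. Other routes are a pair of units known to be unlinked \citep{blume}, sparsity \citep{rose}, or many independent groups \citep{lqt}.

On estimation, \citet{manresa} recovers a sparse network without endogenous effects. \citet{abc} estimate an approximately sparse reduced form from logarithmically many periods, without contextual effects or factors correlated with the covariates. \citet{chw} develop inference for sparse deviations from a known matrix. \citet{jks} select links by sequential instrumental variable screening. As described by \citet{aksv}, that approach allows heterogeneous slopes and removes factors by principal components. It takes each unit to have finitely many links, and uses the covariates of other units as excluded instruments, an exclusion which contextual effects would violate. None of these papers appears to give global identification or optimal rates with contextual effects and factors present together.

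Several ingredients are borrowed. The instruments are built in the manner of \citet{cll} and \citet{jm}. The condition on the loadings is the incoherence condition of the literature on sparse and low rank decompositions \citep{cpw}, in which an unidentified remainder like the $1/n$ term is also familiar \citep{anw}. The central lemma is a perturbed form of the path product inequality for inverse $M$-matrices \citep{will,js}. The lower bounds apply standard testing arguments \citep{tsy} to new examples.

\textbf{Outline}: Section \ref{ma} sets out the model, the assumptions and the estimator. Section \ref{id} deals with identification and Section \ref{ar} with rates of convergence. Section \ref{ill} contains the example and Section \ref{con} concludes. All proofs are in Appendix \ref{app}.

\textbf{Notation}: For a matrix $A$, $\|A\|_1$ and $\|A\|_\infty$ are the largest absolute column and row sums, $\mx{A}$ is the largest absolute element, and $P_A$ is the orthogonal projector onto its column space. Inequalities between arrays hold elementwise. The $j$-th unit vector is $e_j$, and $\one_J$ is the indicator vector of a set $J$. A constant $M\ge10$ is fixed throughout, and $n\ge6$. The letters $c$ and $C$ denote positive constants which depend only on $M$, and $\Om(\epsilon)$ denotes an array whose elements are at most $C\epsilon$ in absolute value. Finally,
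\[
a_{nT}:=\sqrt{\frac{\log n}{T}}+\frac1n .
\]

\section{Model and Estimation}\label{ma}

\subsection{Model}

For $t=1,\dots,T$, the $n\times1$ vectors of outcomes $y_t$ and covariates $x_t$ satisfy
\begin{align}
y_t&=\rho Wy_t+\beta x_t+\gamma Wx_t+Dz_t+\Lambda f_t+\varepsilon_t,\label{y}\\
x_t&=\Psi z_t+\Phi f_t+v_t.\label{x}
\end{align}
Only $y_t$, $x_t$ and the controls $z_t$ are observed. All coefficients are unknown, including the weights matrix $W$. The controls may include a constant, further covariates, and lags of $y_t$ and $x_t$. Unit effects and dynamic spillovers are therefore covered, and the latter need not operate through $W$. The factors $f_t$ enter both equations, as in \citet{pesaran}, and time effects are a special case.

Let $S:=I-\rho W$ and $\alpha:=\rho\beta+\gamma$. The reduced form coefficient on $x_t$ is
\begin{equation}\label{Pi}
\Pi:=S^{-1}(\beta I+\gamma W)=\beta I+\alpha S^{-1}W .
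\end{equation}
The endogenous and contextual spillovers between pairs of units are the elements of $\rho W$ and $\gamma W$.

\subsection{Assumptions}

\begin{Assumption}\label{A1}\leavevmode
\begin{enumerate}[label=1.\arabic*,nosep]
\item $W$ is nonstochastic with zero diagonal, $\|W\|_\infty=1$ and $\|W\|_1\le M$.
\item $|\rho|\le1-1/M$ and $\|S^{-1}\|_1\le M$.
\item $|\beta|$, $|\gamma|$, $\|D\|_\infty$ and $\|\Psi\|_\infty$ are at most $M$, and $z_t$ has at most $n^M$ elements.
\end{enumerate}
\end{Assumption}

These are the usual bounds on row and column sums, with $\|W\|_\infty=1$ fixing the scale of $\rho$ and $\gamma$. They imply that $\|S^{-1}\|_\infty\le M$, and that $\|\Pi\|_1$ and $\|\Pi\|_\infty$ are at most $C$. They do not restrict the number of links.

\begin{Assumption}\label{A2}\leavevmode
\begin{enumerate}[label=2.\arabic*,nosep]
\item $W\ge0$ and $|\alpha|\ge1/M$.
\item For some $b\in(0,1]$ there are units $i\ne k$ and a nonempty set of units $J$ such that
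\[
W_{ik}=0,\qquad \Big(\sum_{j\in J}W_{ij}\Big)\min_{j\in J}W_{jk}\ge b .
\]
\end{enumerate}
\end{Assumption}

If $\alpha=0$ then $\Pi=\beta I$, and the reduced form says nothing about $W$. The signs of $\alpha$ and $\rho$ are not assumed known. With $J=\{j\}$, Assumption 2.2 asks for a single intransitive triad, $W_{ij}W_{jk}\ge b$ and $W_{ik}=0$. It holds for some $b>0$ in every strongly connected network that is not complete. The researcher need not know $i$, $k$, $J$ or $b$.

\begin{Assumption}\label{A3}
$\Lambda$ and $\Phi$ are nonstochastic, and the diagonal elements of $P_\Lambda$ and $P_\Phi$ are at most $\kappa/n$, for some $\kappa\ge1$.
\end{Assumption}

Assumption \ref{A3} says that the loadings are dispersed over the cross-section. It holds with bounded $\kappa$ if the loadings are bounded and the factors are strong in the usual sense. It is unaffected by rescaling the columns of $\Lambda$ or $\Phi$, so the factors may be arbitrarily weak. Their number may grow with $\kappa$. What is excluded is a factor that loads on only a few units, since a factor that moves one unit's covariate and another's outcome looks like a link. Both $b$ and $\kappa$ may depend on $n$ and $T$.

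\begin{Assumption}\label{A4}
All variables have finite second moments, and there are $\sigma$-algebras $\mathcal G_1\subseteq\mathcal H_1\subseteq\mathcal G_2\subseteq\mathcal H_2\subseteq\cdots$ such that:
\begin{enumerate}[label=4.\arabic*,nosep]
\item $(z_t,f_t)$, $v_t$ and $\varepsilon_t$ are measurable with respect to $\mathcal G_t$, $\mathcal H_t$ and $\mathcal G_{t+1}$ respectively, with $\E[v_t|\mathcal G_t]=0$ and $\E[\varepsilon_t|\mathcal H_t]=0$.
\item $\E[v_tv_t'|\mathcal G_t]=\Sigma$ is nonstochastic, with $\|\Sigma\|_1\le M$ and $\|\Sigma^{-1}\|_1\le M$.
\end{enumerate}
\end{Assumption}

\begin{Assumption}\label{A5}\leavevmode
\begin{enumerate}[label=5.\arabic*,nosep]
\item $\E[e^{av_{it}}|\mathcal G_t]$ and $\E[e^{a\varepsilon_{it}}|\mathcal H_t]$ are at most $e^{a^2M^2/2}$ for all $a\in\mathbb R$.
\item With probability at least $1-1/n$, every element of $z_t$, $\Lambda f_t$ and $\Phi f_t$ has a mean square over $t=1,\dots,T$ of at most $M^2$.
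\end{enumerate}
\end{Assumption}

The errors $\varepsilon_t$ may be heteroskedastic and arbitrarily correlated across units. The innovations $v_t$ may be correlated between neighbours, and the factors need not be stationary. When $z_t$ contains lags, Assumption 5.2 is a stability requirement.

The last assumption is used only to estimate $\rho$ and $\gamma$ separately from the scale of $W$. It restricts one unit.

\begin{Assumption}\label{A6}
Some row of $W$ sums to one and has at most $s$ nonzero elements, where $s$ is known.
\end{Assumption}

\subsection{Estimator}\label{est}

\textbf{Step 1}. Let $\xi_t:=(x_t',z_t')'$. For each $j=1,\dots,n$, solve the linear programme
\begin{equation}\label{LP}
\min_{h,\pi}\ \Big\|\frac1T\sum_{t=1}^T\xi_t\xi_t'h-e_j\Big\|_\infty+\Big\|\frac1T\sum_{t=1}^Ty_t\xi_t'h-\pi\Big\|_\infty+a_{nT}\big(\|h\|_1+\|\pi\|_1\big),
\end{equation}
and let the $\pi$ component of any solution be the $j$-th column of $\hat\Pi$. There is no tuning parameter. The programme looks for an instrument $\xi_t'h$ that is correlated with $x_{jt}$ and with no other regressor, and whose covariances with the outcomes have a small absolute sum. The second requirement is what deals with the factors. Correlation with a factor would be spread over the whole cross-section, and so would make this sum large.

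\textbf{Step 2}. Under Assumption \ref{A2}, define
\[
\sigma:=\operatorname{sign}(\alpha),\qquad B:=|\alpha|W,\qquad r:=\rho/|\alpha| .
\]
Then $\rho W=rB$, $\gamma W=(\sigma-r\beta)B$, and \eqref{Pi} becomes $\sigma(I-rB)(\Pi-\beta I)=B$. Call $(\tilde\beta,\tilde r,\tilde B)$ \emph{admissible} if $\tilde B$ is nonnegative with zero diagonal and
\[
|\tilde\beta|,|\tilde r|\le M,\qquad \|\tilde B\|_1,\|\tilde B\|_\infty\le2M^2,\qquad |\tilde r|\,\|\tilde B\|_\infty\le1-1/M .
\]
The true triple is admissible. Set $\hat\sigma:=1$ if the largest and smallest off-diagonal elements of $\hat\Pi$ have a nonnegative sum, and $\hat\sigma:=-1$ otherwise. Given a tolerance $\tau$, consider the admissible triples for which $\tilde\beta$ and $\tilde r$ are integer multiples of $a_{nT}$ and
\begin{equation}\label{feas}
\mx{\hat\sigma(I-\tilde r\tilde B)(\hat\Pi-\tilde\beta I)-\tilde B}\le\tau .
\end{equation}
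Let $(\hat\beta,\hat r,\hat B)$ be any such triple with the \emph{largest} $\tilde r$, or zero if there is none. For given $(\tilde\beta,\tilde r)$ this is a linear feasibility problem, and there are at most $(2Mn+1)^2$ of them. The estimators of $\rho W$ and $\gamma W$ are
\[
\hat A:=\hat r\hat B,\qquad \hat\Gamma:=(\hat\sigma-\hat r\hat\beta)\hat B .
\]
Under Assumption \ref{A6}, let $\hat\alpha$ be the largest sum of $s$ elements from one row of $\hat B$, or $1/M$ if that is greater. This estimates $|\alpha|$, and gives $\hat\rho:=\hat r\hat\alpha$, $\hat\gamma:=(\hat\sigma-\hat r\hat\beta)\hat\alpha$ and $\hat W:=\hat B/\hat\alpha$.

To see why the largest $\tilde r$ is chosen, hold $\beta$ at its true value and replace $r$ by $r+\delta$. The matrix which reproduces $\Pi$ is then $B(I+\delta B)^{-1}=B-\delta B^2+\cdots$. For small $\delta>0$ it is negative at any unlinked pair joined by a path of length two. An overstated endogenous effect predicts too much indirect transmission, and only a negative link could offset this.

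\section{Identification}\label{id}

For two structures, indexed by 1 and 2, let
\[
\mathcal D:=|\beta_1-\beta_2|+\mx{\rho_1W_1-\rho_2W_2}+\mx{\gamma_1W_1-\gamma_2W_2}.
\]

\begin{theorem}[Identification from the Reduced Form]\label{T1}
If two structures satisfy Assumptions \ref{A1}--\ref{A2}, then $\mathcal D\le Cb^{-1}\mx{\Pi_1-\Pi_2}$. If $\Pi_1=\Pi_2$, then $(\rho_1,\beta_1,\gamma_1,W_1)=(\rho_2,\beta_2,\gamma_2,W_2)$.
\end{theorem}

The triads in the two structures may be in different places. Any two structures with finite $n$, $|\rho|<1$, $\alpha\ne0$, and nonnegative normalised weights containing an intransitive triad satisfy the assumptions for some $M$ and $b$. Identification is therefore global on this class.

With factors present, $\Pi$ is no longer a regression coefficient, and identification has to be based on the moments of the data.

\begin{theorem}[Identification with Factors]\label{T2}
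Suppose that two structures satisfy Assumptions \ref{A1}--\ref{A4} and imply the same second moments of $(y_t,x_t,z_t)$ in some period $t$. Then:
\begin{enumerate}[label=(\roman*),nosep]
\item $\mathcal D\le C\kappa^2/(bn)$;
\item if every row and column of $W_1$ and $W_2$ has at most $cbn/\kappa^2$ nonzero elements, then $(\rho_1,\beta_1,\gamma_1,W_1)=(\rho_2,\beta_2,\gamma_2,W_2)$.
\end{enumerate}
\end{theorem}

The two structures may have different numbers of factors. For fixed $b$ and $\kappa$, both parts are sharp in order. Theorem \ref{T4}(ii) exhibits observationally equivalent structures, with degrees at most $n/3$, whose spillovers differ by order $1/n$. In that example a large group exerts a thinly spread influence, which cannot be distinguished from a common shock.

\section{Asymptotic Results}\label{ar}

The bounds in this section hold in finite samples, and hence uniformly over all structures that satisfy the assumptions.

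\subsection{Consistency}

\begin{proposition}[Reduced Form]\label{P1}
Under Assumptions \ref{A1} and \ref{A3}--\ref{A5}, if $T\ge\log n$, then $\mx{\hat\Pi-\Pi}\le C\kappa^2a_{nT}$ with probability at least $1-2/n$.
\end{proposition}

\begin{theorem}[Rate of Convergence]\label{T3}
Let Assumptions \ref{A1}--\ref{A5} hold and $T\ge\log n$. There is a constant $C_0$, depending only on $M$, such that for any $\tau\ge C_0\kappa^2a_{nT}$, with probability at least $1-2/n$,
\[
|\hat\beta-\beta|+\mx{\hat A-\rho W}+\mx{\hat\Gamma-\gamma W}\le C\tau/b .
\]
If Assumption \ref{A6} also holds then, on the same event,
\[
|\hat\rho-\rho|+|\hat\gamma-\gamma|+\mx{\hat W-W}\le Cs\tau/b .
\]
\end{theorem}

With $b$, $\kappa$ and $s$ fixed and $\tau=C_0\kappa^2a_{nT}$, all of these errors are of order $a_{nT}$. The estimator is thus consistent whenever $n\to\infty$ and $T/\log n\to\infty$. Knowledge of $C_0$ and $\kappa$ can be avoided by letting $\tau/a_{nT}$ diverge slowly, at a proportional cost in the rate.

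Nonnegativity and intransitivity serve only to separate endogenous from contextual effects. If $x_t$ is known to have no contextual effect, neither is needed, although other covariates may still have such effects through $D$. This covers the model of \citet{hm} with one unrestricted coefficient for each ordered pair of units. Let $(\check\beta,\check A)$ minimise $\mx{(I-\tilde A)\hat\Pi-\tilde\beta I}$ over real $\tilde\beta$ and matrices $\tilde A$ with zero diagonal and $\|\tilde A\|_\infty\le1$.

\begin{proposition}[Weights of Either Sign]\label{P2}
Under the conditions of Proposition \ref{P1}, if $\gamma=0$ and $|\beta|\ge1/M$, then $|\check\beta-\beta|+\mx{\check A-\rho W}\le C\kappa^2a_{nT}$ with probability at least $1-2/n$.
\end{proposition}

\subsection{Selection Consistency}

Say that $W$ is \emph{unweighted with degree at most $d$} if each row has between 1 and $d$ nonzero elements, which are equal and sum to one. Declare a link from $i$ to $l$ whenever $\hat B_{il}>\frac12\max_m\hat B_{im}$, and let $\hat W^u$ be the resulting row normalised adjacency matrix.

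\begin{corollary}[Exact Recovery]\label{C1}
Let Assumptions \ref{A1}--\ref{A5} hold and $T\ge\log n$, and let $W$ be unweighted with degree at most $d$. If $C_0\kappa^2a_{nT}\le\tau\le c\min\{b,1/d\}$, then $\Pr(\hat W^u=W)\ge1-2/n$.
\end{corollary}

For fixed $\kappa$, a suitable $\tau$ exists once $T$ exceeds a multiple of $\max\{d,1/b\}^2\log n$ and $n$ exceeds a multiple of $\max\{d,1/b\}$. Any intransitive triad gives $b\ge d^{-2}$. When neighbourhoods overlap substantially, as with nearest neighbours on a circle, $b$ can be taken of order $1/d$.

Corollary \ref{C1} is an oracle property. Any statistic computed from $\hat W^u$ equals the statistic computed from $W$ with probability at least $1-2/n$. Suppose that the conditions of a procedure for an observed network also hold, for example those of \citet{shilee} or \citet{hm}. Then its $\sqrt{nT}$ limiting distribution and its confidence intervals remain valid with the estimated network, without sample splitting or any adjustment to standard errors.

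\subsection{Optimality}

\begin{theorem}[Lower Bounds]\label{T4}
Let $b\le1/2$, $\kappa\ge5$ and $s\ge1$, and let $\mathcal M$ be the class of structures that satisfy Assumptions \ref{A1}--\ref{A6}. Let $\vartheta$ be any one of $\rho$, $\gamma$, $W$, $\rho W$ and $\gamma W$.
\begin{enumerate}[label=(\roman*),nosep]
\item For every $T$ and every estimator $\tilde\vartheta$,
\[
\sup_{\mathcal M}\Pr\big(\mx{\tilde\vartheta-\vartheta}\ge c\min\{1,a_{nT}\}\big)\ge1/4 .
\]
\item There are two structures satisfying Assumptions \ref{A1}--\ref{A4}, with at most $n/3$ links in any row or column, which generate the same distribution of the data for every $T$ and have $\mx{\vartheta_1-\vartheta_2}\ge3/(4n)$.
\item Let $1\le d\le n-2$. For every estimator $\tilde W$ there is a structure in $\mathcal M$, unweighted with degree at most $d$, under which
\[
\Pr(\tilde W\ne W)\ge1-\frac{T/d^2+\log2}{\log(n-d)} .
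\]
\end{enumerate}
\end{theorem}

For fixed $b$, $\kappa$ and $s$, the minimax rate for the network and the spillover coefficients is therefore $\min\{1,a_{nT}\}$. In particular, when the weights are unrestricted, even the scalar $\rho$ cannot be estimated uniformly consistently unless $T/\log n\to\infty$. By part (iii), the $d^2\log n$ periods used for exact recovery are necessary in order, when $b$ is at least of order $1/d$ and $d\le n/2$. No optimality is claimed for $\hat\beta$, or for the dependence on $b$, $\kappa$ and $s$.

\section{Illustration}\label{ill}

The conditions of \citet{dprs} are a zero diagonal, stability, $\rho\beta+\gamma\ne0$, a row that sums to one, and a nonconstant diagonal of $W^2$, for a network that does not change over time. The following example with seven units shows that these do not ensure global identification, even if $W\ge0$, $\rho>0$ and $\rho\beta+\gamma>0$ are imposed. It does not concern local identification.

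Let $U$ be the permutation matrix of a directed cycle on three units, so that $U^3=I$. Let $V:=(\one\one'-I)/3$ be the complete network on four units, so that $3V^2=I+2V$. Take
\begin{align*}
W_1&=\operatorname{diag}(U,V), &(\rho_1,\beta_1,\gamma_1)&=\big(\tfrac{10}{13},\tfrac{12}{13},-\tfrac{6}{13}\big),\\
W_2&=\operatorname{diag}\big(\tfrac23U+\tfrac13U^2,V\big), &(\rho_2,\beta_2,\gamma_2)&=\big(\tfrac12,1,0\big).
\end{align*}
Both matrices are nonnegative and row normalised with zero diagonal, and $\alpha_1=42/169$ and $\alpha_2=1/2$. The diagonals of $W_1^2$ and $W_2^2$ equal $0$ and $4/9$ respectively on the first block, and $1/3$ on the second. Neither is constant. Block by block one checks that $3W_2W_1=I-4W_1+6W_2$. Hence
\[
(I-\tfrac12W_2)(12I-6W_1)=13I-10W_1 ,
\]
which says that $\Pi_1=\Pi_2$. One structure has a negative contextual effect and the other has none. This agrees with Theorem \ref{T1}, because $W_1$ has an intransitive triad and $W_2$ does not. The first structure also has the larger value of $r$, namely $65/21$ against $1$.

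\section{Conclusion}\label{con}

This paper shows that a network, and the endogenous and contextual effects that operate through it, can be learned from a short panel with no network data and with unobserved common factors. Nonnegative weights and one intransitive triad give global identification, linear programming attains the minimax rate, and unweighted networks are recovered exactly.

Several questions remain. The theory fixes the order of the tolerance $\tau$ but not a sharp constant, and a data driven choice would be useful in practice. No limiting distribution is given for weighted networks, where Theorem \ref{T4} shows that $\sqrt{nT}$ inference would need further restrictions. Heterogeneous slopes, dominant units and networks that change over time also lie outside the present assumptions.

\appendix
\numberwithin{equation}{section}
\section{Proofs of Main Results}\label{app}

Three lemmas are established first. Repeated use is made of the inequalities $\mx{A_1A_2}\le\|A_1\|_\infty\mx{A_2}$ and $\mx{A_1A_2}\le\mx{A_1}\|A_2\|_1$. If $P$ is $P_\Lambda$ or $P_\Phi$, then row $i$ of $P$ has Euclidean norm $\sqrt{P_{ii}}$, and so Assumption \ref{A3} gives
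\begin{equation}\label{proj}
\mx{P}\le\kappa/n,\qquad \|P\|_1=\|P\|_\infty\le\sqrt\kappa .
\end{equation}

\begin{lemma}\label{L1}
Let Assumptions \ref{A1}--\ref{A2} hold. If $\mx{\tilde\Pi-\Pi}<b/(8M^2)$, then the sum of the largest and smallest off-diagonal elements of $\tilde\Pi$ has the sign of $\alpha$.
\end{lemma}

\begin{proof}
Let $G:=WS^{-1}$, and let $g^+$ and $-g^-$ be its largest and smallest off-diagonal elements. For $\Pi$ itself, the sum in question is $\alpha(g^+-g^-)$. It therefore suffices to show that $g^+-g^-\ge b/(4M)$. By Assumption 2.2, some element of $W$ is at least $b$. If $\rho\ge0$ then $G\ge W\ge0$, so $g^+\ge b$ and $g^-\le0$.

Let $\rho<0$, fix a unit $m$, and put $q:=S^{-1}e_m$, so that $q=e_m+\rho Wq$. For $l\ne m$, $|q_l|\le|\rho|\|q\|_\infty$, and hence $\|q\|_\infty=|q_m|$. Then $|q_m-1|\le|\rho||q_m|$, which gives $q_m\ge1/2$. Since $S^{-1}=I+\rho G$, for $l\neq m$,
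\[
G_{lm}=W_{lm}q_m+\rho\sum_{l'\ne m}W_{ll'}G_{l'm}\ \ge\ \tfrac12W_{lm}-|\rho|\max\{g^+,0\}.
\]
Applied to the largest element of $W$, this gives $g^+\ge b/4$. Applied to all elements, it gives $g^-\le|\rho|g^+$. Thus $g^+-g^-\ge(1-|\rho|)b/4\ge b/(4M)$.
\end{proof}

\begin{lemma}\label{L2}
Let Assumptions \ref{A1}--\ref{A2} hold, and let $(\tilde\beta,\tilde r,\tilde B)$ be admissible. Suppose that, for some $\epsilon\ge0$,
\[
\mx{\sigma(I-\tilde r\tilde B)(\Pi-\tilde\beta I)-\tilde B}\le\epsilon\qquad\text{and}\qquad \tilde r\ge r-\epsilon .
\]
Then, with $w_l:=\max_mW_{lm}\le1$,
\[
|\tilde r-r|+|\tilde\beta-\beta|\le C\epsilon/b,\qquad |\tilde B_{lm}-B_{lm}|\le C\epsilon\,(1+w_l/b)\quad\text{for all }l,m.
\]
\end{lemma}

\begin{proof}
Changing the signs of $\beta$, $\gamma$ and $\tilde\beta$ if necessary, take $\sigma=1$. The quantities to be bounded are at most $C$, so $\epsilon$ may be assumed smaller than a constant $c$.

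\emph{Two approximate identities.} Put $\tilde S:=I-\tilde r\tilde B$, $\tilde G:=\Pi-\tilde\beta I$ and $E_0:=\tilde S\tilde G-\tilde B=\Om(\epsilon)$. Since $\tilde S$ commutes with $\tilde B$,
\[
\tilde G\tilde S-\tilde B=\tilde S^{-1}E_0\tilde S=\Om(\epsilon),
\]
where admissibility gives $\|\tilde S^{-1}\|_\infty\le M$ and $\|\tilde S\|_1\le C$. Define the bounded scalars
\[
\Delta:=\beta-\tilde\beta,\quad \delta:=\tilde r-r,\quad p:=1-\Delta r,\quad \tilde p:=1+\Delta\tilde r,\quad u:=\delta-\Delta r\tilde r ,
\]
which satisfy $p\tilde p-\Delta u=1$. By \eqref{Pi}, $\tilde GS=S\tilde G=\Delta I+pB$. Expanding $E_1:=E_0S$ and $E_2:=S(\tilde G\tilde S-\tilde B)$ then gives
\begin{align}
E_1&=\Delta I+pB-\tilde p\tilde B-u\tilde BB=\Om(\epsilon),\label{E1}\\
E_2&=\Delta I+pB-\tilde p\tilde B-uB\tilde B=\Om(\epsilon).\label{E2}
\end{align}

\emph{The diagonal.} Let $\mu:=(\tilde BB)_{11}\in[0,C]$ and $\eta:=(E_1)_{11}$, so that $\Delta=u\mu+\eta$ and $|\eta|\le C\epsilon$. Since $|r\tilde r|\mu\le\|\tilde r\tilde B\|_\infty\|rB\|_\infty\le(1-1/M)^2$, the number $\omega:=1+r\tilde r\mu$ lies in $[1/M,2]$. Substitution gives
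\begin{equation}\label{diag}
\omega u=\delta-r\tilde r\eta,\qquad \omega\Delta=\mu\delta+\eta,\qquad \omega\tilde p=1+\mu\tilde r^2+\tilde r\eta .
\end{equation}
Hence $\tilde p\ge1/4$ for small $\epsilon$. Also $u\ge-C\epsilon$, because $\delta\ge-\epsilon$.

\emph{A maximum principle.} It is shown next that $u\le C\epsilon/b$. Suppose that $u>0$, and put
\[
K:=\tilde pI+uB\ge0,\qquad N:=pI-u\tilde B .
\]
By \eqref{E1}, \eqref{E2} and $p\tilde p-\Delta u=1$,
\begin{equation}\label{NK}
NK=I+uE_1,\qquad KN=I+uE_2 .
\end{equation}
Take $i$, $k$ and $J$ from Assumption 2.2, and let $\underline w:=\min_{j\in J}W_{jk}>0$. Neither $i$ nor $k$ is in $J$, because $W_{ik}=W_{kk}=0$. Define
\[
\nu:=\frac{u\alpha\underline w}{\|K\|_\infty},\qquad g:=e_k-\nu\one_J,\qquad q:=Kg .
\]
As $\underline w|J|\le\|W\|_1$ and $\|K\|_\infty\ge1/4$, both $\|g\|_1$ and $\|q\|_1$ are at most $C$. For $j\in J$, $q_j\ge uB_{jk}-\nu\|K\|_\infty\ge0$. In contrast, since $B_{ik}=0$,
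\begin{equation}\label{qi}
q_i=-\nu u\sum_{j\in J}B_{ij}\le-\frac{u^2\alpha^2b}{\|K\|_\infty}\le-cu^2b .
\end{equation}
By \eqref{NK}, $Nq=g+uE_1g$, so $(Nq)_l\ge-Cu\epsilon$ for $l\notin J$.

Let $q^-:=\max\{-q,0\}$ elementwise. If $q^-_l=0$, then $(Nq^-)_l=-u(\tilde Bq^-)_l\le0$. If $q_l^->0$, then $l\notin J$ and $q^-_l=-q_l$. In that case, using $q^-\ge-q$ and $\tilde B\ge0$,
\[
(Nq^-)_l\le-pq_l+u(\tilde Bq)_l=-(Nq)_l\le Cu\epsilon .
\]
Thus $Nq^-\le Cu\epsilon\one$. Multiplying by the nonnegative matrix $K$ and using \eqref{NK} gives $q^-+uE_2q^-\le Cu\epsilon K\one$. Since $\|q^-\|_1\le C$, it follows that $q_i^-\le Cu\epsilon$. Comparison with \eqref{qi} yields $u\le C\epsilon/b$.

\emph{Conclusion.} Now $|u|\le C\epsilon/b$, and \eqref{diag} gives $|\delta|+|\Delta|\le C\epsilon/b$. This is the first claim. For $l\ne m$, \eqref{E1} together with $u\ge-C\epsilon$ and $\tilde p\ge1/4$ gives $\tilde B_{lm}\le C(w_l+\epsilon)$. Consequently $(\tilde BB)_{lm}\le C(w_l+\epsilon)\|B\|_1$. Using \eqref{E1} once more,
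\[
\tilde p(\tilde B_{lm}-B_{lm})=-\Delta(r+\tilde r)B_{lm}-u(\tilde BB)_{lm}-(E_1)_{lm}.
\]
Since $|u|\le C\min\{1,\epsilon/b\}$, the right-hand side is at most $C\epsilon(1+w_l/b)$ in absolute value. Both matrices have zero diagonal, so the second claim follows.
\end{proof}

\begin{lemma}\label{L3}
Let Assumptions \ref{A1}, \ref{A4} and \ref{A5} hold and $T\ge\log n$. With probability at least $1-2/n$, the time averages of
\[
v_tv_t'-\Sigma,\quad z_tv_t',\quad \Lambda f_tv_t',\quad \Phi f_tv_t',\quad \varepsilon_tv_t',\quad \varepsilon_t\xi_t'
\]
are all $\Om(\sqrt{\log n/T})$.
\end{lemma}

\begin{proof}
Write $\ell:=\sqrt{\log n/T}\le1$. The martingale differences $v_{it}v_{jt}-\Sigma_{ij}$ are conditionally subexponential, with conditional moment generating function at most $e^{Ca^2}$ for $|a|\le c$. A Chernoff bound with $|a|=c\ell$ shows that their time average exceeds $C'\ell$ in absolute value with probability at most $2n^{-L}$, where $L$ can be made arbitrarily large by the choice of $C'$.

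Next, let $h_t$ be $\mathcal G_t$-measurable. By Assumption 5.1, $\exp(a\sum_{t'\le t} h_{t'}v_{it'}-\frac12a^2M^2\sum_{t'\le t} h_{t'}^2)$ is a supermartingale. Hence, for any $H>0$,
\[
\Pr\Big(\Big|\frac1T\sum_th_tv_{it}\Big|>C'\ell,\ \frac1T\sum_th_t^2\le H\Big)\le2n^{-C'^2/(2M^2H)}.
\]
The same bound holds for $\varepsilon_{it}$ when $h_t$ is $\mathcal H_t$-measurable. Suppose that the event in Assumption 5.2 and the bound on $v_tv_t'-\Sigma$ both hold. Then every element of $z_t$, $\Lambda f_t$, $\Phi f_t$, $v_t$ and, by \eqref{x}, $x_t$ has mean square at most $C$. A union bound over the at most $Cn^{M+1}$ averages completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
Let $\epsilon:=\mx{\Pi_1-\Pi_2}$. Since $\mathcal D\le C$, it may be assumed that $\epsilon<b/(8M^2)$. Lemma \ref{L1} then gives $\sigma_1=\sigma_2=:\sigma$. Label the structures so that $r_2\ge r_1$. The triple $(\beta_2,r_2,B_2)$ is admissible, and
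\[
\sigma(I-r_2B_2)(\Pi_1-\beta_2I)-B_2=\sigma S_2(\Pi_1-\Pi_2)
\]
has elements at most $2\epsilon$ in absolute value. Lemma \ref{L2}, applied to the first structure, bounds $|r_1-r_2|$, $|\beta_1-\beta_2|$ and $\mx{B_1-B_2}$ by $C\epsilon/b$. The bound on $\mathcal D$ follows from $\rho W=rB$ and $\gamma W=(\sigma-r\beta)B$. If $\epsilon=0$, then $|\alpha|=\|B\|_\infty$ is also common to both structures, and hence so are $W$, $\rho$ and $\gamma$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
Let $\Delta:=\Pi_2-\Pi_1$. Take any $g$ in the range of $I-P_{\Phi_2}$, and put $\zeta:=g'(x_t-\Psi_2z_t)$. Under the second structure $\zeta=g'v_t$, so by Assumption \ref{A4},
\[
\E[z_t\zeta]=0,\qquad \E[x_t\zeta]=\Sigma_2g,\qquad \E[y_t\zeta]=\Pi_2\Sigma_2g .
\]
These are second moments of observables, so they also hold under the first structure. There $\zeta$ is $\mathcal H_t$-measurable, and hence uncorrelated with $\varepsilon_t$. Equation \eqref{y} then gives $S_1\Delta\Sigma_2g=\Lambda_1\E[f_t\zeta]$. Therefore $(I-P_{\Lambda_1})S_1\Delta\Sigma_2(I-P_{\Phi_2})=0$, or equivalently
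\[
\Delta=P\Delta+(I-P)\Delta Q,\qquad P:=S_1^{-1}P_{\Lambda_1}S_1,\quad Q:=\Sigma_2P_{\Phi_2}\Sigma_2^{-1}.
\]
By \eqref{proj}, $\mx P+\mx Q\le C\kappa/n$ and $\|I-P\|_\infty\le C\kappa$. Thus
\begin{equation}\label{self}
\mx\Delta\le\frac{C\kappa^2}{n}\big(\|\Delta\|_1+\|\Delta\|_\infty\big).
\end{equation}
The norms on the right are at most $C$, so (i) follows from Theorem \ref{T1}.

For (ii), let $d\ge1$ bound the number of nonzero elements in any row or column of $W_1$ and $W_2$. From \eqref{Pi},
\[
S_2\Delta=(\beta_2-\beta_1)I+(\gamma_2W_2-\gamma_1W_1)+(\rho_2W_2-\rho_1W_1)\Pi_1 .
\]
Hence $\|\Delta\|_1+\|\Delta\|_\infty\le Cd\,\mathcal D\le Cdb^{-1}\mx\Delta$, by Theorem \ref{T1}. If $d\le cbn/\kappa^2$ with $c$ small, \eqref{self} forces $\Delta=0$, and Theorem \ref{T1} applies.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{P1}}]
Work on the event of Lemma \ref{L3} and fix $j$. For a vector series $q_t$ and a scalar series $\zeta_t$, write $\langle q,\zeta\rangle:=T^{-1}\sum_tq_t\zeta_t$. By \eqref{y},
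\begin{equation}\label{mom}
S\langle y,\zeta\rangle=S\Pi\langle x,\zeta\rangle+D\langle z,\zeta\rangle+\langle\Lambda f,\zeta\rangle+\langle\varepsilon,\zeta\rangle .
\end{equation}

The value of \eqref{LP} is bounded first. Let $g:=(I-P_\Phi)\Sigma^{-1}e_j$ and $h^*:=(g',-g'\Psi)'$. By \eqref{proj}, $\|h^*\|_1\le C\kappa$ and $\Sigma g=e_j+\Om(\kappa/n)$. Since $g'\Phi=0$, the instrument $\zeta_t^*:=\xi_t'h^*$ equals $g'v_t$. By Lemma \ref{L3}, its averaged products with $z_t$, $\Lambda f_t$, $\Phi f_t$ and $\varepsilon_t$ are $\Om(\kappa a_{nT})$, and $\langle v,\zeta^*\rangle=\Sigma g+\Om(\kappa a_{nT})$. Equations \eqref{x} and \eqref{mom} now give
\[
\langle\xi,\zeta^*\rangle=e_j+\Om(\kappa a_{nT}),\qquad \langle y,\zeta^*\rangle=\Pi e_j+\Om(\kappa a_{nT}).
\]
As $\|\Pi e_j\|_1\le C$, the objective in \eqref{LP} is at most $C\kappa a_{nT}$ at $(h^*,\Pi e_j)$.

It follows that any solution $(h,\pi)$, with $\zeta_t:=\xi_t'h$, satisfies
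\[
\|h\|_1+\|\pi\|_1\le C\kappa,\qquad \langle\xi,\zeta\rangle=e_j+\Om(\kappa a_{nT}),\qquad \langle y,\zeta\rangle=\pi+\Om(\kappa a_{nT}).
\]
Lemma \ref{L3} also gives $\langle\varepsilon,\zeta\rangle=\Om(\kappa a_{nT})$. Put $\Delta_j:=S(\pi-\Pi e_j)$, so that $\|\Delta_j\|_1\le C\kappa$. By \eqref{mom},
\[
\Delta_j=\langle\Lambda f,\zeta\rangle+\Om(\kappa a_{nT}).
\]
The first term on the right lies in the column space of $\Lambda$, so it is annihilated by $I-P_\Lambda$. Therefore
\[
\|\Delta_j\|_\infty\le\mx{P_\Lambda}\|\Delta_j\|_1+C\kappa a_{nT}\|I-P_\Lambda\|_\infty\le C\kappa^2a_{nT}.
\]
The result follows from $\|S^{-1}\|_\infty\le M$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T3}}]
Work on the event of Proposition \ref{P1}, and take $C_0\ge1$ large enough that $\mx{\hat\Pi-\Pi}\le\tau$. All of the estimates are bounded by $C$, so it may be assumed that $\tau<b/(8M^2)$. Then $\hat\sigma=\sigma$ by Lemma \ref{L1}.

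Round $\beta$ and $r$ towards zero to multiples $\tilde\beta$ and $\tilde r$ of $a_{nT}$. The triple $(\tilde\beta,\tilde r,B)$ is admissible, and
\[
\sigma(I-\tilde rB)(\hat\Pi-\tilde\beta I)-B=\sigma(I-\tilde rB)\big(\hat\Pi-\Pi+(\beta-\tilde\beta)I\big)+\sigma(r-\tilde r)B(\Pi-\beta I)=\Om(\kappa^2a_{nT}).
\]
For $C_0$ large it therefore satisfies \eqref{feas}, and so $\hat r\ge\tilde r\ge r-\tau$. Moreover, replacing $\hat\Pi$ by $\Pi$ changes the left-hand side of \eqref{feas} by at most $2\tau$ at any admissible triple. Lemma \ref{L2} thus applies to $(\hat\beta,\hat r,\hat B)$ with $\epsilon=3\tau$, and gives
\begin{equation}\label{row}
|\hat r-r|+|\hat\beta-\beta|\le C\tau/b,\qquad |\hat B_{lm}-B_{lm}|\le C\tau(1+w_l/b).
\end{equation}
This proves the first claim. Under Assumption \ref{A6}, the largest sum of $s$ elements from one row of $B$ is $|\alpha|\ge1/M$. Hence $\big|\hat\alpha-|\alpha|\big|\le s\mx{\hat B-B}$. The second claim follows from $\rho=r|\alpha|$, $\gamma=(\sigma-r\beta)|\alpha|$ and $W=B/|\alpha|$.
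\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{P2}}]
Let $\eta:=\mx{\hat\Pi-\Pi}$. As $S\Pi=\beta I$, the criterion is at most $2\eta$ at $(\beta,\rho W)$, and so $\mx{(I-\check A)\Pi-\check\beta I}\le4\eta$. Multiplying on the right by $S$ gives
\[
\beta(I-\check A)-\check\beta(I-\rho W)=\Om(\eta).
\]
The diagonal yields $|\check\beta-\beta|\le C\eta$. The remaining elements then yield $|\beta|\mx{\check A-\rho W}\le C\eta$. Now apply Proposition \ref{P1}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{C1}}]
For $c$ small, $\tau<b/(8M^2)$, so \eqref{row} holds with probability at least $1-2/n$. Each element in row $l$ of $B$ equals either $0$ or $|\alpha|w_l$, where $w_l\ge1/d$. By \eqref{row}, the errors in that row are at most $C\tau(d+1/b)w_l$, which is below $|\alpha|w_l/4$ for $c$ small. In units of $|\alpha|w_l$, the estimates at links then exceed $3/4$, those at other pairs are below $1/4$, and the threshold lies between $3/8$ and $5/8$.
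\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T4}}]
There are no controls in any of the constructions. All latent variables are Gaussian and independent over time, with $v_t\sim\mathcal N(0,I)$.

Let $N:=\lfloor n/3\rfloor\ge n/5$. Form disjoint triples $(i_m,j_m,k_m)$, $m=1,\dots,N$, and leave any remaining units isolated. The \emph{baseline} has $\rho=0$ and $\beta=\gamma=1$, and its only links are $W_{i_mj_m}=1/2$ and $W_{j_mk_m}=1$. Denote its reduced form by $\Pi_0$. Each alternative below keeps these links and $\beta=1$, adds links from units $i_l$ to units $k_m$, and sets $\gamma=1-\rho$. Then $\alpha=1$, $W^3=0$ and
\begin{equation}\label{tri}
\Pi=I+W+\frac\rho2\sum_{m=1}^Ne_{i_m}e_{k_m}'.
\end{equation}
In each alternative, $|\rho|=2\delta\le1/2$, the added links have weight $\delta$, $\|W\|_\infty=1$, $\|W\|_1\le5/4$, and some triple remains intransitive. Assumptions \ref{A1}, \ref{A2} and \ref{A6} therefore hold. Every choice of $\vartheta$ differs from its baseline value by at least $\delta$ in the maximum norm.

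\emph{Part (ii).} Take $\delta:=1/(4N)\ge3/(4n)$, $\mathcal I:=\{i_1,\dots,i_N\}$ and $\mathcal K:=\{k_1,\dots,k_N\}$. In the alternative let $\rho=2\delta$, and let $W_{i_lk_m}=\delta$ for all $l\ne m$. No row or column has more than $N$ links, and \eqref{tri} gives $\Pi=\Pi_0+\delta\one_{\mathcal I}\one_{\mathcal K}'$. In both structures let $x_t=\one_{\mathcal K}f_t+v_t$ with $f_t\sim\mathcal N(0,1)$. In the baseline let $y_t=\Pi_0x_t+u_t$ with $u_t\sim\mathcal N(0,I)$. In the alternative let
\[
y_t=\Pi x_t-\delta(N+1)\one_{\mathcal I}f_t+u_t,\qquad u_t\sim\mathcal N\big(0,\,I-\delta^2(N+1)\one_{\mathcal I}\one_{\mathcal I}'\big).
\]
In each case $f_t$, $v_t$ and $u_t$ are independent. The last covariance matrix is positive definite, since $\delta^2(N+1)N<1$. As $W\one_{\mathcal I}=0$, the alternative is of the form \eqref{y} with $\Lambda=-\delta(N+1)\one_{\mathcal I}$ and $\varepsilon_t=Su_t$. The diagonal elements of the projectors are at most $1/N\le5/n$, so Assumptions \ref{A3}, \ref{A4} and 5.1 hold.

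Given $x_t$, the factor is normal with mean $\one_{\mathcal K}'x_t/(N+1)$ and variance $1/(N+1)$. Under the alternative, $y_t$ given $x_t$ is therefore $\mathcal N(\Pi_0x_t,I)$, exactly as under the baseline.

\emph{Part (i).} Suppose first that $\sqrt{\log n/T}<1/n$. Then $T\ge n^2$, and by Chebyshev's inequality the two structures of part (ii) also satisfy Assumption 5.2. They generate the same data, so under one of them the error is at least $\delta/2\ge ca_{nT}$ with probability at least $1/2$.

Otherwise, take $\delta:=\min\{1/4,\sqrt{\log N/(4T)}\}\ge c\min\{1,a_{nT}\}$. Use no factors, and let $x_t=v_t$ and $\varepsilon_t=Su_t$, with $u_t\sim\mathcal N(0,I)$ independent of $v_t$. Then $y_t=\Pi x_t+u_t$, and Assumptions \ref{A3}--\ref{A5} hold. For $m=1,\dots,N$, let the $m$-th alternative have $\rho=-2\delta$ and $W_{i_lk_l}=\delta$ for all $l\ne m$. By \eqref{tri}, its reduced form is $\Pi_0-\delta e_{i_m}e_{k_m}'$.

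The likelihood ratio $L_m$ of this alternative to the baseline depends only on the data of the $m$-th triple. Under the baseline the $L_m$ are therefore independent with mean one, and
\[
\E[L_m^2]=(1-2\delta^2)^{-T/2}\le e^{2\delta^2T}\le\sqrt N .
\]
The $\chi^2$ divergence of the uniform mixture of the alternatives from the baseline is thus at most $N^{-1/2}\le1$, and their total variation distance is at most $1/2$. Let $\mathcal E$ be the event that $\tilde\vartheta$ is at least $\delta/2$ from the baseline value. Either $\mathcal E$ has probability at least $1/4$ under the baseline, or its complement has probability at least $1/4$ under some alternative. On the complement, the error exceeds $\delta/2$ under every alternative.

\emph{Part (iii).} Let $\rho=0$ and $\beta=\gamma=1$. Use no factors, and let $x_t$ and $\varepsilon_t$ be independent $\mathcal N(0,I)$. Each unit $l=2,\dots,n-1$ links only to $l+1$, and unit $n$ links only to unit 1. Unit 1 links, with weight $1/d$, to units $2,\dots,d$ and to one further unit from $\{d+1,\dots,n\}$. These $n-d$ structures belong to $\mathcal M$, with $(2,3,4)$ an intransitive triad. The Kullback--Leibler divergence between any two of them is $T/d^2$, and the claim follows from Fano's inequality.
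\end{proof}

\end{document}
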